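\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\title{Ewald's conjecture\\for toric Fano varieties of large pseudo-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\proof}{\noindent Proof. \quad}
\newcommand{\qed}{\hfill q.e.d.}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathop{\rm G}\nolimits}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\conv}{\mathop{\rm Conv}\nolimits}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{{\em $2020$ Mathematics Subject Classification\/}.
Primary 14M25; Secondary 14J45, 52B20.}

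\begin{abstract}
Ewald conjectured that the Fano polytope of a nonsingular toric Fano $d$-fold lies in the cube $[-1,1]^d$ with respect to a suitable lattice basis. We prove this, in the strong form considered by {\O}bro and McDuff, whenever the pseudo-index is at least $6\,d^{4/5}(\log_2d)^{1/5}$. No unimodularity or bundle structure is assumed, and every nonsingular projective toric variety is an invariant subvariety of a variety satisfying this bound. The proof combines a bound on the coefficients of primitive relations with a rounding argument. For an arbitrary pseudo-index $\iota\geq2$, we show that the conjectured bound can be achieved in all but $2d\log_2(e\iota)/(\iota-1)$ of the $d$ coordinates.
\end{abstract}

\section{Introduction}\label{intro}

Let $N$ be a lattice of rank $d$ with dual lattice $M$, and let $X$ be a nonsingular toric Fano $d$-fold with fan $\Sigma$ in $N$. We write $\G(\Sigma)$ for the set of primitive generators of the rays of $\Sigma$. The convex hull $\Delta$ of $\G(\Sigma)$ is the {\em Fano polytope} of $X$. Its polar
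$$\Delta^{\ast}=\{u\in M_{\R}\;|\;\langle u,x\rangle\geq-1\mbox{ for all }x\in\G(\Sigma)\}$$
is called a {\em monotone polytope} in symplectic geometry. This paper concerns the lattice points of $\Delta^{\ast}\cap(-\Delta^{\ast})$.

\begin{Def}
{\rm
The set of {\em Ewald points} of $X$ is
$$\E(X):=\{u\in M\;|\;-1\leq\langle u,x\rangle\leq1\mbox{ for all }x\in\G(\Sigma)\}.$$
Following McDuff \cite{mcduff}, we say that $X$ satisfies the {\em strong Ewald condition} if $\E(X)\cap F$ contains a basis of $M$ for every facet $F$ of $\Delta^{\ast}$.
}
\end{Def}

\begin{Conj}[Ewald \cite{ewald2}]\label{ewald}
For every nonsingular toric Fano $d$-fold $X$, the set $\E(X)$ contains a basis of $M$. Equivalently, $\Delta\subset[-1,1]^d$ with respect to some basis of $N$.
\end{Conj}

The conjecture was checked by computer for $d\leq5$ by Kreuzer-Nill \cite{kreuzer}, and {\O}bro \cite{obro} checked the strong Ewald condition for $d\leq7$. In arbitrary dimension, Crespo-Pelayo-Santos \cite{crespo} proved the strong Ewald condition for deeply monotone polytopes and studied the conjecture for fiber bundles. Tu \cite{tu1} proved the conjecture when $\G(\Sigma)$ is {\em unimodular}, that is, when any $d$ of its elements have determinant $0$ or $\pm1$, and showed that this includes the deeply monotone case. More recently, Tu \cite{tu2} proved $\E(X)\neq\{0\}$ when $\G(\Sigma)$ becomes unimodular after two elements are removed. For the role of $\E(X)$ in the displacement of Lagrangian tori and in Frobenius splittings, see McDuff \cite{mcduff} and Payne \cite{payne}.

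We replace the assumptions on determinants by a numerical one. The {\em pseudo-index} $\iota$ of $X$ is the minimum of $(-K_X.C)$ over all rational curves $C\subset X$. It equals the minimal lattice length of an edge of $\Delta^{\ast}$. Let $\rho$ be the Picard number of $X$, and put
$$m:=\#\G(\Sigma)=d+\rho,\qquad s:=m/\iota.$$

\begin{Thm}\label{main}
Let $X$ be a nonsingular toric Fano $d$-fold such that
\begin{equation}\label{hyp}
\iota\geq2^{12}s^4\log_2(e\iota).
\end{equation}
Then $X$ satisfies the strong Ewald condition.
\end{Thm}

\begin{Cor}\label{maincor}
Let $d\geq2$. Every nonsingular toric Fano $d$-fold with
$$\iota\geq6\,d^{4/5}(\log_2d)^{1/5}$$
satisfies the strong Ewald condition. In particular, Conjecture {\rm\ref{ewald}} holds for it.
\end{Cor}

Without any assumption on $\iota$, we get an approximate form of the conjecture.

\begin{Thm}\label{almost}
For every nonsingular toric Fano $d$-fold $X$, there is a basis of $M$ with at most $2\rho\log_2(em/\rho)$ elements outside $\E(X)$. If $\iota\geq2$, this number is at most
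$$\frac{2\log_2(e\iota)}{\iota-1}\,d.$$
\end{Thm}

\begin{Rem}
{\rm
We do not prove Conjecture \ref{ewald} in full. The inequality (\ref{hyp}) forces $\iota>2^{15}$, so Theorem \ref{main} is a statement about high dimensions. We have not tried to optimize the constants.
}
\end{Rem}

The paper is organized in the following way. In Section \ref{prim}, we deduce from primitive relations that $-K_X$ stays nef when $\iota$ invariant prime divisors are subtracted. This gives real points of $\Delta^{\ast}\cap(-\Delta^{\ast})$ with prescribed coordinates, and a basis of $\Pic(X)$ in which most invariant divisors are short. In Section \ref{sums}, we count the classes of reduced invariant divisors and prove Theorem \ref{almost}. In Section \ref{ext}, we turn the real points into Ewald points. In Section \ref{strong}, we assemble a basis and prove Theorem \ref{main} and Corollary \ref{maincor}. Section \ref{examples} shows that these results apply to many varieties which are not unimodular.

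\section{Primitive relations and nef divisors}\label{prim}

Throughout Sections \ref{prim}--\ref{strong}, $X$ is a nonsingular toric Fano $d$-fold and $G:=\G(\Sigma)$. We refer to Cox-Little-Schenck \cite{cox} for the standard facts on toric varieties.

For $x\in G$, let $D_x\in\Pic(X)$ be the class of the corresponding invariant prime divisor. For $a\in\R^G$, we put
$$D(a):=\sum_{x\in G}a_xD_x,\qquad\|a\|:=\sum_{x\in G}|a_x|.$$
Inequalities between vectors are understood entrywise. The indicator vector of $S\subset G$ is $\one_S$, and $\one_x:=\one_{\{x\}}$. Thus $-K_X=D(\one_G)$. By the exact sequence
$$0\longrightarrow M\longrightarrow\Z^G\stackrel{D}{\longrightarrow}\Pic(X)\longrightarrow0,$$
we identify $u\in M$ with $(\langle u,x\rangle)_{x\in G}$. Then
$$\E(X)=\{u\in\{-1,0,1\}^G\;|\;D(u)=0\}.$$

Let $\Sigma(d)$ be the set of maximal cones. For $\sigma\in\Sigma(d)$, put $\G(\sigma):=G\cap\sigma$ and $B(\sigma):=G\setminus\G(\sigma)$. Since $\sigma$ is nonsingular, the restriction $M\rightarrow\Z^{\G(\sigma)}$ is an isomorphism, and the classes $D_y$ $(y\in B(\sigma))$ form a basis of $\Pic(X)$. For $L\in\Pic(X)\otimes\Q$, let $L^{\sigma}\in\Q^G$ be the unique vector supported on $B(\sigma)$ with $D(L^{\sigma})=L$. It depends linearly on $L$, and it is integral if $L\in\Pic(X)$. The polytope of $L$ is
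$$\Pi(L):=\{a\in\R^G\;|\;a\geq0,\ D(a)=L\}.$$

\begin{Prop}[see {\cite[Theorems 6.1.7 and 6.3.12]{cox}}]\label{polytope}
If $L\in\Pic(X)\otimes\Q$ is nef, then $\Pi(L)=\conv(\{L^{\sigma}\;|\;\sigma\in\Sigma(d)\})$. In particular, $L^{\sigma}\geq0$ for all $\sigma$, and $\Pi(L+L')=\Pi(L)+\Pi(L')$ if $L'$ is also nef.
\end{Prop}

A {\em primitive collection} is a minimal subset $P=\{x_1,\ldots,x_l\}$ of $G$ which does not generate a cone of $\Sigma$. Expressing its sum in the smallest cone containing it gives the {\em primitive relation}
$$x_1+\cdots+x_l-(a_1y_1+\cdots+a_ny_n)=0\qquad(a_1,\ldots,a_n\in\Z_{>0}).$$
This relation defines a class $r(P)$ of $1$-cycles, for which $(D_x.r(P))$ is the coefficient of $x$. Hence
\begin{equation}\label{coefficient}
(D_x.r(P))\leq1\quad\mbox{for all }x\in G.
\end{equation}

\begin{Thm}[Reid \cite{reid}, Batyrev \cite{batyrev}]\label{mori}
Every extremal ray of the Mori cone of $X$ is generated by the class $r(P)$ of a primitive relation, and this $r(P)$ is the class of an invariant rational curve.
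\end{Thm}

See also Casagrande \cite{casagrande1} and Sato \cite[Sections 3 and 5]{sato} for toric Mori theory in terms of primitive relations.

\begin{Lem}\label{nef}
Let $a\in\Q^G$ with $a\geq0$ and $\|a\|\leq\iota$. Then $-K_X-D(a)$ is nef.
\end{Lem}

\proof
For $r(P)$ as in Theorem \ref{mori}, we have $(-K_X.r(P))\geq\iota$, while $(D(a).r(P))\leq\|a\|$ by (\ref{coefficient}).\qed

\bigskip

The first consequence is that any $\iota/2$ coordinates can be prescribed over $\R$. Passing to a vertex of the solution set is the usual device from discrepancy theory (see Beck-Fiala \cite{beck}).

\begin{Lem}\label{real}
Let $Y\subset G$ with $\#Y\leq\iota/2$, and let $\varepsilon\in\{-1,0,1\}^Y$. Then there exists $v\in[-1,1]^G$ such that $D(v)=0$, $v|_Y=\varepsilon$, and at most $\rho$ entries of $v$ are not integers.
\end{Lem}

\proof
Extend $\varepsilon$ by zero to $G$. By Lemma \ref{nef}, both classes
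$$L_{\pm}:=-K_X-D(\one_Y\pm\varepsilon)=D(\one_{G\setminus Y})\mp D(\varepsilon)$$
are nef. The vector $2\cdot\one_{G\setminus Y}$ lies in $\Pi(L_++L_-)$, so it equals $a_++a_-$ with $a_{\pm}\in\Pi(L_{\pm})$ by Proposition \ref{polytope}. Then $0\leq a_+\leq2\cdot\one_{G\setminus Y}$. Therefore $a_+-\one_{G\setminus Y}+\varepsilon$ belongs to the polytope
$$\{v\in[-1,1]^G\;|\;D(v)=0,\ v|_Y=\varepsilon\},$$
which is thus nonempty. Let $v$ be one of its vertices. The classes $D_x$ with $x\notin Y$ and $|v_x|<1$ are linearly independent, since a small multiple of a relation among them could be both added to and subtracted from $v$. So there are at most $\rho$ such $x$.\qed

\bigskip

The second consequence is the existence of a good basis of $\Pic(X)$. For $Y=\emptyset$, the choice of $\sigma$ below and the inequality $\rho\leq s$ are those of Casagrande \cite{casagrande2}.

\begin{Lem}\label{special}
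Let $Y\subset G$ with $\#Y\leq\iota/2$. Then there exists $\sigma\in\Sigma(d)$ such that $B(\sigma)\cap Y=\emptyset$ and
$$\sum_{x\in G\setminus Y}\|D_x^{\sigma}\|\leq4ms.$$
Moreover, we have $1\leq\rho\leq s$ and $s(\iota-1)\leq d$.
\end{Lem}

\proof
Put $L:=D(\one_{G\setminus Y})$. By Lemma \ref{nef}, the classes $L$ and $L-(\iota/2)D_x$ are nef for all $x\in G$. Hence
\begin{equation}\label{upper}
D_x^{\sigma}\leq\frac{2}{\iota}L^{\sigma}\quad\mbox{for all }x\in G\mbox{ and }\sigma\in\Sigma(d).
\end{equation}
Taking $x\in B(\sigma)$, we see that the support of $L^{\sigma}$ is exactly $B(\sigma)$.

By Proposition \ref{polytope}, $\one_{G\setminus Y}$ is a convex combination of the nonnegative vectors $L^{\sigma}$. Among those occurring with a positive coefficient, there is one with $\|L^{\sigma}\|\leq m$. It vanishes on $Y$, so $B(\sigma)\cap Y=\emptyset$. By (\ref{upper}), the positive entries of each $D_x^{\sigma}$ have sum at most $2s$. Thus the positive entries of all the $D_x^{\sigma}$ $(x\notin Y)$ have sum at most $2ms$. Since $\sum_{x\notin Y}D_x^{\sigma}=L^{\sigma}\geq0$, the absolute values of the negative entries also have sum at most $2ms$. This proves the first assertion.

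Now let $Y=\emptyset$, so that $L=-K_X$. As $L-\iota D_y$ is nef, each of the $\rho$ entries of $L^{\sigma}$ on $B(\sigma)$ is at least $\iota$. Hence $\rho\iota\leq m$, that is, $\rho\leq s$. Finally, $d=m-\rho\geq m-s=s(\iota-1)$.\qed

\section{Classes of reduced invariant divisors}\label{sums}

Two subsets $S,S'\subset G$ with $D(\one_S)=D(\one_{S'})$ give an Ewald point $\one_S-\one_{S'}$. In this section, we show that such coincidences are frequent. We put
$$b:=2\rho\log_2(em/\rho).$$
The function $z\mapsto z\log_2(em/z)$ is increasing on $(0,m]$. So Lemma \ref{special} gives
\begin{equation}\label{bbound}
\rho\leq b\leq2s\log_2(e\iota).
\end{equation}

We use the following formula.

\begin{Thm}[Stanley {\cite[Theorem 2.2]{stanley}}]\label{zonotope}
Let $v_1,\ldots,v_m$ be vectors in a lattice. The number of lattice points in $[0,v_1]+\cdots+[0,v_m]$ is $\sum_I g(I)$. Here $I$ runs over the subsets of $\{1,\ldots,m\}$ for which $(v_i)_{i\in I}$ is linearly independent, $g(I)$ is the greatest common divisor of the maximal minors of $(v_i)_{i\in I}$, and $g(\emptyset)=1$.
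\end{Thm}

\begin{Lem}\label{count}
The set $\{D(\one_S)\;|\;S\subset G\}$ has at most $2^b$ elements.
\end{Lem}

\proof
We apply Theorem \ref{zonotope} to the vectors $D_x$ in $\Pic(X)$. Every $I\subset G$ indexing linearly independent classes is contained in such a set $J$ with $\#J=\rho$, and $g(I)$ divides $g(J)$ by Laplace expansion. The number $g(J)$ is the order of the group
$$\Pic(X)\Big/\sum_{y\in J}\Z D_y\;\cong\;\mathop{\rm Coker}\left(M\rightarrow\Z^{G\setminus J}\right).$$
Therefore
\begin{equation}\label{gale}
g(J)=|\det(G\setminus J)|.
\end{equation}
This is the normalized volume of the simplex $\conv(\{0\}\cup(G\setminus J))\subset\Delta$. Since $X$ is a nonsingular Fano variety, the normalized volume of $\Delta$ is $\#\Sigma(d)\leq\binom{m}{\rho}$. So the number of lattice points in $\sum_{x\in G}[0,D_x]$ is at most
$$\binom{m}{\rho}\sum_{j=0}^{\rho}\binom{m}{j}\leq\left(\frac{em}{\rho}\right)^{2\rho}=2^b.$$
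Each $D(\one_S)$ is one of these points.\qed

\bigskip

The next proposition is the standard argument with maximal dissociated sets from additive combinatorics (see Tao-Vu \cite{tao}).

\begin{Prop}\label{dissociated}
Every subset $S\subset G$ contains a subset $T$ with $\#T\leq b$ which has the following property. For each $x\in S\setminus T$, there is an Ewald point supported on $T\cup\{x\}$ whose entry at $x$ is $1$.
\end{Prop}

\proof
Choose $T\subset S$ maximal such that the classes $D(\one_A)$ $(A\subset T)$ are pairwise distinct. Then $\#T\leq b$ by Lemma \ref{count}. For $x\in S\setminus T$, there are distinct subsets $A,A'\subset T\cup\{x\}$ with $D(\one_A)=D(\one_{A'})$. Removing their intersection, we may assume that they are disjoint. They are not both contained in $T$, so we may assume $x\in A$. Then $\one_A-\one_{A'}$ is as required.\qed

\bigskip

\noindent Proof of Theorem \ref{almost}. \quad
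Apply Proposition \ref{dissociated} to $S=G$. The resulting $m-\#T$ Ewald points restrict to the standard basis of $\Z^{G\setminus T}$. Together with a basis of the kernel of $M\rightarrow\Z^{G\setminus T}$, they form a basis of $M$. This kernel has rank at most $\#T\leq b$. The second assertion follows from (\ref{bbound}) and $s(\iota-1)\leq d$.\qed

\section{Ewald points with prescribed entries}\label{ext}

If we round the vector $v$ of Lemma \ref{real} to an integral vector $v'$, then $D(v')$ is in general not zero. To correct this error, we set aside a small part of $G$ before choosing $v$. This is an instance of the absorbing method (see R\"odl-Ruci\'nski-Szemer\'edi \cite{rodl}).

In this section, we assume (\ref{hyp}) and put
$$k:=64s^2,\qquad t:=\rho\lfloor k\rfloor+\lfloor b\rfloor.$$
Note that $t\geq\rho k/2$ and $t\geq64$.

\begin{Lem}\label{numerical}
We have $\iota>2^{15}$ and $tb\leq\iota/16$.
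\end{Lem}

\proof
Put $\lambda:=\log_2(e\iota)$. Since $s\geq1$, the inequality (\ref{hyp}) gives $\iota\geq2^{12}$. Hence $\lambda>13$, and (\ref{hyp}) then gives $\iota>2^{15}$. In this range $4\lambda^3\leq\iota$. By $\rho\leq s$ and (\ref{bbound}),
$$tb\leq(64s^3+2s\lambda)\cdot2s\lambda=128s^4\lambda+4s^2\lambda^2.$$
The first term is at most $\iota/32$ by (\ref{hyp}). So is the second, because
$$(4s^2\lambda^2)^2=4\,(s^4\lambda)(4\lambda^3)\leq4\cdot2^{-12}\iota\cdot\iota=(\iota/32)^2.$$
\qed

\begin{Prop}\label{absorber}
Let $Z\subset G$ with $\#Z\leq\iota/4$. Then there exist pairwise disjoint subsets $T_1,\ldots,T_t,U$ of $G\setminus Z$ and a cone $\sigma\in\Sigma(d)$ such that the following hold.
\begin{enumerate}
\item $\#(G\setminus U)\leq\#Z+\iota/8$.
\item $B(\sigma)\subset U$, and $\|D_x^{\sigma}\|\leq k$ for all $x\in U$.
\item For all $x\in U$ and $1\leq i\leq t$, there is $w(x,i)\in\E(X)$ such that $w(x,i)-\one_x$ is supported on $T_i$.
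\end{enumerate}
\end{Prop}

\proof
For $i=1,\ldots,t$ in turn, let $T_i$ be the subset given by Proposition \ref{dissociated} for
$$S=G\setminus(Z\cup T_1\cup\cdots\cup T_{i-1}).$$
Put $Y:=Z\cup T_1\cup\cdots\cup T_t$. Then the Ewald points in $(3)$ exist for every $x\notin Y$. By Lemma \ref{numerical}, we have $\#Y\leq\#Z+\iota/16\leq\iota/2$. Take $\sigma$ as in Lemma \ref{special} for this $Y$, and put
$$U:=\{x\in G\setminus Y\;|\;\|D_x^{\sigma}\|\leq k\}.$$
At most $4ms/k=\iota/16$ elements of $G\setminus Y$ lie outside $U$, which proves $(1)$. If $y\in B(\sigma)$, then $y\notin Y$ and $D_y^{\sigma}=\one_y$, so $y\in U$. This proves $(2)$.\qed

\bigskip

We can now prescribe any $\iota/4$ entries of an Ewald point.

\begin{Thm}\label{extension}
Assume {\rm(\ref{hyp})}. For every $Z\subset G$ with $\#Z\leq\iota/4$ and every $\varepsilon\in\{-1,0,1\}^Z$, there exists $u\in\E(X)$ with $u|_Z=\varepsilon$.
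\end{Thm}

\proof
Take $T_1,\ldots,T_t,U$ and $\sigma$ as in Proposition \ref{absorber}. Since $\#(G\setminus U)\leq3\iota/8$, Lemma \ref{real} gives $v\in[-1,1]^G$ with $D(v)=0$ which equals $\varepsilon$ on $Z$, vanishes on $G\setminus(U\cup Z)$, and has at most $\rho$ nonintegral entries. These entries lie in $U$. Rounding each of them to a nearest integer, we get $v'\in\{-1,0,1\}^G$.

Put $\delta:=D(v')\in\Pic(X)$. Since $\delta=D(v'-v)$, Proposition \ref{absorber} $(2)$ gives
$$\|\delta^{\sigma}\|\leq\rho k/2\leq t.$$
The vector $\delta^{\sigma}$ is integral and supported on $B(\sigma)\subset U$. So we can write
$$\delta^{\sigma}=\sum_{i=1}^{l}\eta_i\one_{y_i}\qquad(l\leq t,\ \eta_i=\pm1,\ y_i\in U),$$
where the $y_i$ need not be distinct. Put
$$u:=v'+\sum_{i=1}^{l}\eta_i\left(w(y_i,i)-\one_{y_i}\right).$$
Then $D(u)=\delta-D(\delta^{\sigma})=0$. The $i$-th term of the sum has entries in $\{-1,0,1\}$ and is supported on $T_i$. The sets $T_i$ are disjoint from each other and from $Z$, and $v'$ vanishes on them. Therefore $u\in\E(X)$ and $u|_Z=\varepsilon$.\qed

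\section{The strong Ewald condition}\label{strong}

We first prove Theorem \ref{main}. Assume (\ref{hyp}) and fix $x_0\in G$. We have to find a basis of $M$ consisting of Ewald points whose entry at $x_0$ is $-1$.

Apply Proposition \ref{absorber} to $Z=\{x_0\}$, and put $Y:=G\setminus U$. Thus $Y$ contains $x_0$ and all the $T_i$. Next apply Proposition \ref{dissociated} to $S=U$ to get $T\subset U$, and put
$$C:=T\cup B(\sigma)\subset U,\qquad C':=C\setminus B(\sigma).$$
Then $\G(\sigma)$ is the disjoint union of $C'$, $U\setminus C$ and $Y$. Since $t\geq64$, Lemma \ref{numerical} gives $b\leq\iota/1024$. Hence
\begin{equation}\label{small}
\#(Y\cup C)\leq1+\iota/8+2b\leq\iota/4.
\end{equation}
The proof has three steps.

\bigskip

$(1)$ ``A basis of $M$.''\quad
Choose a list $y_1,\ldots,y_l$ of elements of $C$ in which each element of $C'$ occurs once and each element of $B(\sigma)$ occurs $\lfloor k\rfloor$ times. Then $l\leq t$. We define five kinds of elements of $M$.
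\begin{enumerate}
\item[(a)] For $x\in C'$, put $e_x:=\one_x-D_x^{\sigma}$.
\item[(b)] For $x\in U\setminus C$, choose $h_x\in\E(X)$ such that $h_x-\one_x$ is supported on $T$. This is possible by the choice of $T$.
\item[(c)] For $1\leq i\leq l$, put $w_i:=w(y_i,i)\in\E(X)$. Since $D_{y_i}\neq0$, we have $w_i\neq\one_{y_i}$. So we can choose $p_i\in T_i$ at which $w_i$ has entry $\pm1$.
\item[(d)] Choose $g\in\E(X)$ with entry $-1$ at $x_0$ and entry $0$ on the rest of $Y\cup C$.
\item[(e)] For $y\in Y\setminus\{x_0,p_1,\ldots,p_l\}$, choose $g_y\in\E(X)$ whose restriction to $Y$ is $\one_y-\one_{x_0}$.
\end{enumerate}
The elements in (d) and (e) exist by Theorem \ref{extension} and (\ref{small}).

We claim that all these elements together form a basis of $M$. It suffices to check this after the isomorphism $M\rightarrow\Z^{\G(\sigma)}$. The elements (a) give the standard basis on $C'$ and vanish on $U\setminus C$ and on $Y$. The elements (b) give the standard basis on $U\setminus C$ and vanish on $Y$. It remains to see that the $\#Y$ elements (c), (d) and (e) restrict to a basis of $\Z^Y$. The restrictions of (d) and (e) generate all the $\one_y$ with $y\in Y\setminus\{p_1,\ldots,p_l\}$. Modulo these, $w_i$ restricts to $\pm\one_{p_i}$, because the sets $T_i$ are disjoint. This proves the claim.

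\bigskip

$(2)$ ``A basis contained in $\E(X)$.''\quad
Only the elements (a) may fail to be Ewald points. Let $x\in C'$. The vector $e_x$ has entry $1$ at $x$. Its other nonzero entries lie in $B(\sigma)$, and they are integers of absolute value at most $\lfloor k\rfloor$ by Proposition \ref{absorber} $(2)$. By the choice of the list, we can write
$$e_x=\sum_{i=1}^{l}\eta_i\one_{y_i}\quad\mbox{with }\eta_i\in\{-1,0,1\}.$$
Put
$$f_x:=-e_x+\sum_{i=1}^{l}\eta_iw_i=\sum_{i=1}^{l}\eta_i\left(w_i-\one_{y_i}\right).$$
The first expression shows that $f_x\in M$, and that we still have a basis after replacing every $e_x$ by $f_x$. The second shows that $f_x$ is supported on $T_1\cup\cdots\cup T_l$ and has entries in $\{-1,0,1\}$. So $f_x\in\E(X)$.

\bigskip

$(3)$ ``A basis contained in the facet.''\quad
The elements $g$ and $g_y$ already have entry $-1$ at $x_0$. The elements $f_x$ and $w_i$ are supported on $(Y\cup C)\setminus\{x_0\}$, where $g$ vanishes. Hence $g+f_x$ and $g+w_i$ are Ewald points with entry $-1$ at $x_0$.

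For $x\in U\setminus C$, the supports of $g$ and $h_x$ meet at most in $x$. Put $\theta_x:=-1$ if the entry of $g$ at $x$ is $1$, and $\theta_x:=1$ otherwise. Then $g+\theta_xh_x$ is an Ewald point with entry $-1$ at $x_0$.

The family consisting of $g$ and all the elements
$$g_y,\quad g+f_x,\quad g+w_i,\quad g+\theta_xh_x$$
arises from the basis in $(2)$ by changing signs and adding $g$ to other members. So it is a basis of $M$. This completes the proof of Theorem \ref{main}.\qed

\bigskip

\noindent Proof of Corollary \ref{maincor}. \quad
The assumption reads $\iota^5\geq7776\,d^4\log_2d$. Since $d\geq2$, it gives $\iota\geq11$. By Lemma \ref{special}, we have $d\geq\iota-1\geq10\iota/11$, and hence
$$\iota\geq7776\,(10/11)^4>5000,\qquad d\geq5000.$$
Consequently
$$s^4\leq\left(\frac{d}{\iota-1}\right)^4\leq1.01\,\frac{d^4}{\iota^4},\qquad\log_2(e\iota)\leq\log_2(3d)\leq1.2\log_2d.$$
Therefore
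$$2^{12}s^4\log_2(e\iota)\leq5000\,\frac{d^4\log_2d}{\iota^4}\leq\iota,$$
and Theorem \ref{main} applies.\qed

\section{Examples}\label{examples}

In this section, we show that the bound in Corollary \ref{maincor} imposes no restriction on the invariant subvarieties. The construction is the iterated simplicial wedge of Ewald \cite{ewald1} and Bahri-Bendersky-Cohen-Gitler \cite{bahri}. We use the notation $D_x$, $L^{\sigma}$ and $\Pi(L)$, Proposition \ref{polytope} and the identity (\ref{gale}), none of which requires the Fano condition.

\begin{Prop}\label{wedge}
Let $V$ be a nonsingular projective toric variety of positive dimension with fan $\Sigma_V$. Then $V$ is an invariant subvariety of a nonsingular toric Fano variety $X$ which has the same Picard number and satisfies the assumption of Corollary {\rm\ref{maincor}}. If $\G(\Sigma_V)$ is not unimodular, then neither is the set of ray generators of $X$.
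\end{Prop}

\proof
Choose an ample class $L=\sum_{x\in\G(\Sigma_V)}c_xD_x$ with all $c_x\in\Z_{>0}$, and put $c:=\sum c_x$. For a positive integer $q$, let $G_q$ be a set consisting of $qc_x$ copies of each $x\in\G(\Sigma_V)$, and let $\pi:G_q\rightarrow\G(\Sigma_V)$ be the natural map. Put
$$\Pi_q:=\Big\{a\in\R^{G_q}\;\Big|\;a\geq0,\ \sum_{z\in G_q}a_zD_{\pi(z)}=qL\Big\}.$$
The classes $D_{\pi(z)}$ indexed by the support of a vertex of $\Pi_q$ are linearly independent. So the vertices of $\Pi_q$ are obtained from the vertices $qL^{\sigma}$ of $\Pi(qL)$ by choosing one copy of each element of $B(\sigma)$. Since $L$ is ample, the support of every vertex indexes a basis of $\Pic(V)$. Hence $\Pi_q$ is a lattice polytope with nonsingular normal fan, and its facets are given by $a_z=0$ $(z\in G_q)$.

The point $\one_{G_q}\in\Pi_q$ has lattice distance one from every facet. So $\Pi_q$ is the anticanonical polytope of a nonsingular toric Fano variety $X_q$, with $\Pic(X_q)=\Pic(V)$ and $-K_{X_q}=qL$. Setting all but one copy of each coordinate equal to zero gives a face isomorphic to $\Pi(qL)$. Thus $V$ is an invariant subvariety of $X_q$.

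The pseudo-index of $X_q$ is at least $q$, while its dimension is less than $qc$. Hence $X_q$ satisfies the assumption of Corollary \ref{maincor} for all large $q$. Finally, the same classes $D_x$ occur for $V$ and for $X_q$. So the last assertion follows from (\ref{gale}).\qed

\end{document}
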